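# A short proof of the existence and uniqueness of T-dual generalised metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Fraja, Marotta and Szabo characterised when an invariant generalised metric on one reduction of an exact Courant algebroid has a T-dual on a second reduction. We give a short, elementary proof of their theorem under the same hypotheses. At each point of the correspondence space, the only candidate for the dual metric is determined by the projection to the dual space and a single bilinear form. The hypotheses supply flows along the fibres that preserve both, so the candidate descends. The proof also gives a closed formula for the dual metric and shows that the invariance hypothesis is necessary.

## 1. Introduction

**Previous work.** For principal torus bundles, Cavalcanti and Gualtieri [CG] realised T-duality as an isomorphism between invariant sections of Courant algebroids and recovered the Buscher rules from it. Vysoký [V] studied generalised isometries as Courant algebroid relations. De Fraja, Marotta and Szabo [DMS1, Theorem 5.27] proved an existence and uniqueness theorem for T-dual metrics that needs neither a group action nor compact fibres. They restate it in [DMS2, Theorem 2.36], and in [DMS3] they prove analogues for Dirac, generalised complex and generalised Kähler structures.

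I know of no proof of the theorem other than the original one, which has five stages:

1. Lift the metric to a transverse generalised metric, using a theory of transverse generalised isometries developed for this purpose.
2. Construct a splitting of $K_1^\perp\to K_1^\perp/K_1$ with image in $K_2^\perp$, and control its non-uniqueness.
3. Build a second transverse metric from this splitting, and prove its invariance by a bracket computation on spanning sections.
4. Reduce it, using a result on reduction of subbundles.
5. Apply a composition result for transverse generalised isometries and a separate uniqueness statement.

**What is new.** The proof below uses no transverse metrics, no auxiliary splitting as in stage 2, no reduction of subbundles and no composition of relations. A dimension count shows that the T-duality relation is pointwise the graph of an isometry. The image of the given metric $g_1+b_1$ under this isometry is

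$$\{\varpi_{2*}v+\xi \;:\; \varpi_2^*\xi=\iota_v h\},\qquad h=\varpi_1^*(g_1+b_1)+B,$$

where $B$ is the difference of the two splittings in the hypotheses. This space is unchanged by any flow that preserves $\varpi_2$ and $h$, and that is enough to finish the proof.

The complete argument is Section 3. No result of [DMS1] is used in it. The only inputs are the standard form of an exact Courant algebroid and the defining properties of the reduced algebroids, which are needed to state the theorem.

**Borrowed ideas.** Formula (5) below is a pointwise form of the map of [CG]. The displayed space is a forward image in the sense of Dirac geometry, where it is standard to descend forward images using vertical flows [B, Proposition 5.9 and Example 5.10]. The positivity argument for (iii) ⇒ (i) is that of [DMS1]. The translation of the hypotheses into Lie derivatives appears in [DMS1, Remarks 5.18 and 5.25], where it serves to apply the theorem. Everything we need from these sources is proved here.

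## 2. The theorem

This section only recalls the definitions.

**Exact Courant algebroids.** Let $E\to M$ be an exact Courant algebroid with anchor $\rho$, pairing $\langle\cdot,\cdot\rangle$ and Dorfman bracket $[\![\cdot,\cdot]\!]$. Define $\rho^*:T^*M\to E$ by $\langle\rho^*\alpha,e\rangle=\alpha(\rho e)$. An isotropic splitting $\sigma:TM\to E$ of $\rho$ identifies $TM\oplus T^*M$ with $E$ by $v+\alpha\mapsto\sigma v+\rho^*\alpha$. In this identification [S],

$$\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X),$$

$$[\![X+\alpha,Y+\beta]\!]=[X,Y]+L_X\beta-\iota_Yd\alpha+\iota_Y\iota_XH$$

for a closed three-form $H$. Let $\sigma^*:E\to T^*M$ be the projection, and put

$$\mathcal L^\sigma_Xe=[\![\sigma X,e]\!]-\rho^*\sigma^*[\![\sigma X,\sigma\rho e]\!].$$

The second term cancels the $H$-term of the first, so this is the ordinary Lie derivative:

$$\mathcal L^\sigma_X(Y+\beta)=[X,Y]+L_X\beta. \tag{1}$$

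A *generalised metric* is a maximal positive definite subbundle $V\subset E$. Its involution $\tau$ is $+1$ on $V$ and $-1$ on $V^\perp$, so $\langle\cdot,\tau\,\cdot\rangle$ is positive definite. The bundle $V$ has rank $\dim M$ and meets $T^*M$ trivially. In a splitting it is therefore the graph $\operatorname{gr}(h)=\{v+\iota_vh\}$ of a bilinear form $h$ with positive definite symmetric part. Here $\iota_vh=h(v,\cdot)$.

**The two reductions.** For $i=1,2$, let $K_i\subset E$ be an involutive isotropic subbundle with $\rho(K_i^\perp)=TM$. A section $e$ of $K_i^\perp$ is *basic* if $[\![\Gamma(K_i),e]\!]\subset\Gamma(K_i)$. Assume that basic sections span $K_i^\perp$ and that $F_i=\rho(K_i)$ has a smooth leaf space $Q_i$. The quotient map $\varpi_i:M\to Q_i$ is then a surjective submersion with connected fibres, and $\ker\varpi_{i*}=F_i$.

The reduction of $E$ by $K_i$ ([BCG], [Z, Theorem 3.7]) is an exact Courant algebroid $E_i\to Q_i$ with a bundle map $\natural_i:K_i^\perp\to E_i$ over $\varpi_i$. This map is fibrewise onto, has kernel $K_i$, preserves the pairings and satisfies $\rho\,\natural_i=\varpi_{i*}\,\rho$.

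An isotropic splitting $\sigma_i$ of $E$ is *adapted* to $K_i$ if its image lies in $K_i^\perp$ and it sends $\varpi_i$-projectable vector fields to basic sections. It induces the isotropic splitting $s_i$ of $E_i$ defined by $s_i\,\varpi_{i*}=\natural_i\,\sigma_i$ [Z, Section 5].

**The relation.** The *T-duality relation* is

$$R=\{(\natural_1e,\natural_2e): e\in K_1^\perp\cap K_2^\perp\}\subset E_1\times\overline{E}_2,$$

where the bar reverses the sign of the pairing. As throughout [DMS1, Section 5.2], we assume that $E_1$ and $E_2$ are *T-duality related*: $K_1\cap K_2$ has constant rank, and $R$ is a Dirac structure supported on $(\varpi_1,\varpi_2)(M)$. From the Dirac condition we use only that the fibres of $R$ are isotropic subspaces.

The relation $R$ is a *generalised isometry* between generalised metrics $V_1\subset E_1$ and $V_2\subset E_2$ if $(\tau_1\times\tau_2)(R)=R$. We then call $V_2$ a *T-dual* of $V_1$.

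**The invariance hypotheses.** In [DMS1] one assumes the bisubmersion condition $[\Gamma(F_1),\Gamma(F_2)]\subset\Gamma(F_1)+\Gamma(F_2)$ and defines the subbundle of T-duality directions $D_1\subset TQ_1$ by

$$(D_1)_{\varpi_1(m)}=\varpi_{1*}(F_2)_m\qquad(m\in M).$$

Fix adapted splittings $\sigma_1,\sigma_2$. A generalised metric $V_1\subset E_1$ is *$D_1$-invariant* if there is a Lie subalgebra $\mathfrak k\subset\Gamma(D_1)$, spanning $D_1$ pointwise, such that

$$\mathcal L^{s_1}_{\underline X}\,\Gamma(V_1)\subset\Gamma(V_1)\qquad\text{for all }\underline X\in\mathfrak k. \tag{H1}$$

Let $\hat{\mathfrak k}$ be the set of $X\in\Gamma(F_2)$ that are $\varpi_1$-related to an element of $\mathfrak k$. The splittings are *compatible* if

$$[\![\sigma_2X,e]\!]=\mathcal L^{\sigma_1}_Xe\qquad\text{for all }X\in\hat{\mathfrak k},\ e\in\Gamma(E). \tag{H2}$$

These are Definitions 5.21 and 5.24 of [DMS1], the second with its terms rearranged. There $\mathfrak k$ and $\hat{\mathfrak k}$ are called $\mathsf{Iso}(V_1^+)$ and $\mathsf{Iso}(W_1)$.

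**Theorem** ([DMS1, Theorem 5.27]). *In this setting, suppose that $\operatorname{rk}K_1=\operatorname{rk}K_2$, that $V_1$ is a $D_1$-invariant generalised metric on $E_1$, and that $\sigma_1,\sigma_2$ are compatible. The following are equivalent.*

(i) $K_1\cap K_2^\perp\subset K_2$.

(ii) $K_2\cap K_1^\perp\subset K_1$.

(iii) *There is a unique generalised metric $V_2$ on $E_2$ such that $R$ is a generalised isometry between $V_1$ and $V_2$.*

## 3. Proof

### Step 1. Linear algebra

Put

$$P=(K_1^\perp\cap K_2^\perp)/(K_1\cap K_2).$$

Since $K_1^\perp\cap K_2^\perp=(K_1+K_2)^\perp$, this is a vector bundle over $M$ of rank

$$\operatorname{rk}E-\operatorname{rk}K_1-\operatorname{rk}K_2=\operatorname{rk}E_1=\operatorname{rk}E_2 .$$

The pairing descends to $P$. The maps $\natural_i$ induce pairing-preserving bundle maps $p_i:P\to\varpi_i^*E_i$, with

$$\ker p_1=\frac{K_1\cap K_2^\perp}{K_1\cap K_2},\qquad \ker p_2=\frac{K_2\cap K_1^\perp}{K_1\cap K_2}.$$

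So (i) says that $p_1$ is bijective, and (ii) says that $p_2$ is bijective. If $p_i$ is bijective, the pairing on $P$ is nondegenerate. The converse also holds, because $\ker p_i$ is orthogonal to all of $P$. Hence **(i) ⇔ (ii)**.

Suppose that a T-dual $V_2$ exists, and let $e\in K_1\cap K_2^\perp$. Then $(0,\natural_2e)\in R$, so $(0,\tau_2\natural_2e)\in R$. Isotropy of $R$ gives $\langle\natural_2e,\tau_2\natural_2e\rangle=0$. Thus $\natural_2e=0$, that is, $e\in K_2$. Hence **(iii) ⇒ (i)**.

From now on assume (i) and (ii). Then $\Phi=p_2p_1^{-1}:\varpi_1^*E_1\to\varpi_2^*E_2$ is a smooth isometry, and

$$U=\Phi(\varpi_1^*V_1)$$

is a maximal positive definite subbundle of $\varpi_2^*E_2$. The graph of $\Phi_m$ lies in the fibre of $R$ over $(\varpi_1(m),\varpi_2(m))$. It is maximal isotropic, so it equals that fibre. Therefore $V_2$ is a T-dual of $V_1$ if and only if $\Phi\tau_1=\tau_2\Phi$. Since $\Phi$ preserves orthogonal complements, this is equivalent to

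$$\varpi_2^*V_2=U. \tag{2}$$

As $\varpi_2$ is onto, (2) has at most one solution. For existence it suffices to prove the following.

> **Claim.** The subspace $U_m\subset(E_2)_{\varpi_2(m)}$ depends only on $\varpi_2(m)$.

Indeed, (2) then defines $V_2$ pointwise. It is smooth because it is locally the pullback of $U$ by a local section of $\varpi_2$.

### Step 2. A formula for $U$

Identify $E_i$ with $TQ_i\oplus T^*Q_i$ using $s_i$. The subbundle $\sigma_i(TM)$ is its own orthogonal complement and lies in $K_i^\perp$, so it contains $K_i$. Hence

$$K_i=\sigma_i(F_i). \tag{3}$$

It follows that $\sigma_iv+\rho^*\alpha$ lies in $K_i^\perp$ exactly when $\alpha$ annihilates $F_i$, that is, when $\alpha=\varpi_i^*\xi$ for some $\xi\in T^*Q_i$. In that case

$$\natural_i(\sigma_iv+\rho^*\varpi_i^*\xi)=\varpi_{i*}v+\xi, \tag{4}$$

because both sides have anchor $\varpi_{i*}v$, and both pair with any $s_i\varpi_{i*}w=\natural_i\sigma_iw$ to give $\xi(\varpi_{i*}w)$.

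Define the two-form $B$ on $M$ by $\sigma_1v-\sigma_2v=\rho^*\iota_vB$. Then $\sigma_1v+\rho^*\alpha=\sigma_2v+\rho^*(\alpha+\iota_vB)$. By (4), the graph of $\Phi_m$ is

$$\{(\varpi_{1*}v+\xi_1,\ \varpi_{2*}v+\xi_2)\;:\;v\in T_mM,\ \ \varpi_2^*\xi_2=\varpi_1^*\xi_1+\iota_vB\}. \tag{5}$$

Write $V_1=\operatorname{gr}(h_1)$. The first component in (5) lies in $V_1$ exactly when $\varpi_1^*\xi_1=\iota_v\varpi_1^*h_1$. Therefore

$$U_m=\{\varpi_{2*}v+\xi\;:\;v\in T_mM,\ \ \varpi_2^*\xi=\iota_vh\},\qquad h:=\varpi_1^*h_1+B. \tag{6}$$

### Step 3. Symmetry

For any bilinear form $\gamma$, formula (1) gives

$$\mathcal L_X(Y+\iota_Y\gamma)=\big([X,Y]+\iota_{[X,Y]}\gamma\big)+\iota_YL_X\gamma .$$

Hence

$$\mathcal L_X(Y+\iota_Y\gamma)\in\Gamma(\operatorname{gr}\gamma)\iff\iota_YL_X\gamma=0. \tag{7}$$

Let $X\in\hat{\mathfrak k}$ lie over $\underline X\in\mathfrak k$. We apply (7) twice.

* By (H1) and (7), $L_{\underline X}h_1=0$.
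* In the splitting $\sigma_1$ we have $\sigma_2Y=Y-\iota_YB$. If $Y$ is $\varpi_2$-projectable, then $\sigma_2Y$ is basic. So (H2) and (3) give
$$\mathcal L_X^{\sigma_1}(\sigma_2Y)=[\![\sigma_2X,\sigma_2Y]\!]\in\Gamma(K_2)\subset\Gamma(\operatorname{gr}(-B)).$$
Projectable fields span $TM$, so $L_XB=0$ by (7).

Thus $L_Xh=0$, and every local flow map $\varphi$ of $X$ satisfies

$$\varphi^*h=h,\qquad\varpi_2\circ\varphi=\varpi_2 .$$

The right side of (6) involves only $h$ and $\varpi_2$. Replacing $v$ by $\varphi_*v$ in it gives

$$U_{\varphi(m)}=U_m .$$

Finally, $\hat{\mathfrak k}$ spans $F_2$ pointwise. To see this, choose a right inverse of the surjective bundle map $\varpi_{1*}:F_2\to\varpi_1^*D_1$. It lifts every element of $\mathfrak k$ to $\hat{\mathfrak k}$. Every section of the kernel $F_1\cap F_2$ also belongs to $\hat{\mathfrak k}$, since it lies over $0$. These two families span $F_2$.

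By the inverse function theorem, compositions of local flows of elements of $\hat{\mathfrak k}$ therefore carry $m$ to every nearby point of its $\varpi_2$-fibre. So $U_m$ is locally constant on each fibre. The fibres are connected, which proves the Claim and hence **(i) ⇒ (iii)**. ∎

## 4. Two consequences of the proof

Nothing in this section is needed for the theorem.

First, (6) gives the Buscher rules in their familiar form as a Schur complement, in the full generality of the theorem. In [DMS1, Section 6] they are computed separately for torus bundles and for para-Hermitian manifolds.

**Corollary 1.** *Assume the hypotheses of the theorem and (i), and write $V_2=\operatorname{gr}(h_2)$. Let $f_1,\dots,f_d\in(F_2)_m$ project to a basis of $(D_1)_{\varpi_1(m)}$. Then the matrix $A_{ab}=h(f_a,f_b)$ is invertible, and for $v,w\in T_mM$,*

$$h_2(\varpi_{2*}v,\varpi_{2*}w)=h(v,w)-\sum_{a,b}h(v,f_a)\,(A^{-1})_{ab}\,h(f_b,w).$$

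*Proof.* The symmetric part of $A$ is the Gram matrix of the vectors $\varpi_{1*}f_a$ for the symmetric part of $h_1$. It is positive definite, so $A$ is invertible.

Let $Z\in\Gamma(F_1\cap F_2)$ and $u\in C^\infty(M)$. Both $Z$ and $uZ$ lie in $\hat{\mathfrak k}$, so Step 3 gives

$$du\wedge\iota_ZB=L_{uZ}B-uL_ZB=0.$$

Contracting with $Z$ gives $Z(u)\,\iota_ZB=0$ for every $u$. Hence $\iota_ZB=0$, and so $h(\cdot,Z)=0$.

Put $v'=v-\sum_{a,b}h(v,f_a)(A^{-1})_{ab}f_b$. Then $\iota_{v'}h$ annihilates the $f_a$ and $F_1\cap F_2$, which together span $F_2$. So $\iota_{v'}h=\varpi_2^*\xi$ for some $\xi$. Since $\varpi_{2*}v'=\varpi_{2*}v$, formulas (2) and (6) give $\varpi_{2*}v+\xi\in V_2$. Therefore

$$h_2(\varpi_{2*}v,\varpi_{2*}w)=\xi(\varpi_{2*}w)=h(v',w),$$

which is the stated formula. ∎

For example, take $M=S^1\times S^1$ with its two projections, $B=d\theta\wedge d\tilde\theta$ and $h_1=r^2d\theta^2$. The formula gives $h_2=r^{-2}d\tilde\theta^2$.

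Second, once the splittings are compatible, invariance of the metric is necessary as well as sufficient.

**Corollary 2.** *In the setting of Section 2, assume $\operatorname{rk}K_1=\operatorname{rk}K_2$ and (i). Let $\mathfrak k\subset\Gamma(D_1)$ be a Lie subalgebra that spans $D_1$ pointwise and satisfies (H2). Then a generalised metric $V_1$ on $E_1$ has a T-dual if and only if it satisfies (H1).*

*Proof.* Sufficiency is the theorem. For necessity, note that (2), (5) and the identity $L_XB=0$ were proved without (H1).

Lift $\underline X\in\mathfrak k$ to $X\in\hat{\mathfrak k}$, and fix $m\in M$. For small $t$, let $\psi$ and $\varphi$ be the time-$t$ local flows of $\underline X$ and $X$. Then

$$\varpi_1\varphi=\psi\varpi_1,\qquad\varpi_2\varphi=\varpi_2,\qquad\varphi^*B=B.$$

By (5), $\Phi_{\varphi(m)}\circ\psi_*=\Phi_m$, where $\psi_*$ is the natural action of $\psi$ on $TQ_1\oplus T^*Q_1$. If a T-dual $V_2$ exists, then (2) gives

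$$\psi_*(V_1)_{\varpi_1(m)}=\psi_*\Phi_m^{-1}(V_2)_{\varpi_2(m)}=\Phi_{\varphi(m)}^{-1}(V_2)_{\varpi_2(m)}=(V_1)_{\psi(\varpi_1(m))}.$$

Thus $\psi^*h_1=h_1$ at $\varpi_1(m)$. Differentiating in $t$ gives $L_{\underline X}h_1=0$, which is (H1) by (7). ∎
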